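# The price of Gaussian dependence for Cauchy and harmonic-mean combination tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy, Half-Cauchy and harmonic-mean tests are used to combine many correlated $z$-tests without estimating their correlations. We determine their worst-case calibration over all Gaussian correlation matrices. As the level $\alpha$ tends to zero, the nominal critical value must be multiplied by
$$
(1+o(1))\Big(1+\frac{\log m}{\log(1/\alpha)}\Big),
$$
uniformly in the number $m$ of tests, and this factor suffices. For unequal weights, their entropy replaces $\log m$. The upper bound comes from an explicit inequality that holds at every level and in every dimension. When correlations are bounded by $\rho$, we find a discontinuous loss of validity at $m=\alpha^{-(1-\rho)/\rho+o(1)}$, and the exact exponent of the second-order error below this threshold.

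## 1. The problem and previous results

Let $Z\sim N_m(0,R)$, where $R$ is any correlation matrix, possibly singular. Write $\varphi,\Phi,\bar\Phi$ for the standard normal density, distribution function and tail. The $p$-values are either all one-sided, $p_i=\bar\Phi(Z_i)$, or all two-sided, $p_i=2\bar\Phi(|Z_i|)$. Put $k=1$ or $k=2$ accordingly. For weights $w_i>0$ with sum one, define
$$
H=\sum_i w_i\log\frac1{w_i},\qquad S=\sum_i\frac{w_i}{p_i},\qquad T=\sum_i w_i\psi(p_i).
$$
The *score* $\psi$ is a fixed measurable function such that, for some constant $C$,
$$
\frac1p-\frac{C}{1-p}\le\psi(p)\le\frac1p,\qquad 0<p<1. \tag{1}
$$
This covers the harmonic-mean score $1/p$ [3], the Cauchy score $\pi\cot(\pi p)$ [2] and its positive part, and the Half-Cauchy score $\frac\pi2\cot\frac{\pi p}2$ [4]. With these normalizations, the nominal critical value is asymptotic to $1/\alpha$.

These tests are meant for unknown $R$. The relevant critical value is therefore
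$$
t^*(w,\alpha)=\inf\Big\{t:\ \sup_R \mathbb P_R(T>t)\le\alpha\Big\}.
$$
The best previous results that I know of are as follows.

* **Fixed dimension.** Liu and Xie [2] proved $t\,\mathbb P_R(T>t)\to1$ for the Cauchy score with $m$ and $R$ fixed. Gui, Jiang and Wang [5] obtained uniformity over correlations bounded away from $\pm1$.
* **Growing dimension.** The limit persists for $m=o(t^c)$, $c<1/2$, if the largest eigenvalue of $R$ is bounded and correlations stay away from $\pm1$ [2]. Under $|R_{ij}|\le\rho<1$, Liu, Meng and Pillai [4] allow $m=O(t^{(1-\rho)/(2+2\rho)})$. Yang and Xue [6] give another polynomial range and allow approximate $p$-values. These are sufficient conditions, and they use only pairwise normality.
* **Second order.** T. Liu [1], the starting point of this paper, gives a Gaussian second-order expansion for fixed $m$, conditional on boundary hypotheses. Growing dimension is posed there as an open problem. A pair calculation, offered only as a diagnostic, suggests the range $m=o(t^{(1-\rho)/(2\rho)}\sqrt{\log t})$.
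* **Fixed level.** Tian et al. [9] and Ota [10] study equicorrelated models as $m\to\infty$. Ota shows that the Cauchy test can fail in that limit.
* **Unrestricted $m$ and $R$.** The available guarantee was the one for arbitrary dependence, which multiplies the critical value by a factor asymptotic to $\log m$ [7, 8]. Wei [11] recently proved a dimension-free Gaussian bound for the Simes test. It gives no upper bound here, since the harmonic-mean $p$-value is smaller than the Simes $p$-value.

## 2. Results

All results hold for both one-sided and two-sided tests.

**Theorem 1 (the sharp price).** *For every score satisfying (1),*
$$
t^*(w,\alpha)=\frac{1+o(1)}{\alpha}\Big(1+\frac{H}{\log(1/\alpha)}\Big)\qquad(\alpha\to0),
$$
*uniformly over all $m\ge1$ and all weights $w$. One-factor correlation matrices attain this value asymptotically. For equal weights, equicorrelated matrices do.*

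No relation between $m$ and $\alpha$ is assumed.

**Corollary 2 (size of the uncorrected test).** *Let $\alpha\to0$, let $m,w$ depend on $\alpha$, and let $t\sim1/\alpha$. Then $\sup_R\mathbb P_R(T>t)\sim\alpha$ if and only if $H=o(\log(1/\alpha))$. More generally, if $\log(1+H)=o(\log(1/\alpha))$, then*
$$
\sup_R\mathbb P_R(T>t)\sim\alpha\Big(1+\frac H{\log(1/\alpha)}\Big).
$$

For example, with $m\approx\alpha^{-\beta}$ equally weighted tests, the worst-case size is asymptotically $(1+\beta)\alpha$.

For the finite-sample bound, put $z=\Phi^{-1}(1-\alpha)$ and define
$$
\Psi(\alpha)=\alpha+\frac{\varphi(z)}2\Big(z+\frac{\Phi(z)}{\varphi(z)+z\Phi(z)}\Big).
$$
We show below that $\Psi$ extends to an increasing bijection of $[0,1]$, and that $\Psi(\alpha)\sim\alpha\log(1/\alpha)$ as $\alpha\to0$.

**Theorem 3 (every level, dimension and correlation matrix).** *For all $m,w,R$ and $t\ge1$,*
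$$
\Psi\big(\mathbb P_R(S>t)\big)\le\frac{1+H+\log(kt)}{t}. \tag{2}
$$

Since $T\le S$, the value of $t$ at which the right side equals $\Psi(\alpha)$ is a valid level-$\alpha$ critical value for every score in (1). The table gives the resulting correction factor $\alpha t$, rounded up, for one-sided tests with equal weights.

| | $m=10^2$ | $m=10^4$ | $m=10^6$ |
|---|---|---|---|
| Theorem 3, $\alpha=0.05$ | 2.95 | 4.48 | 5.97 |
| Theorem 3, $\alpha=10^{-3}$ | 1.96 | 2.69 | 3.41 |
| Theorem 3, $\alpha=10^{-6}$ | 1.50 | 1.86 | 2.22 |
| Harmonic mean, arbitrary dependence [7] | 7.5 | 12.7 | 17.7 |

The next theorem answers the growing-dimensional Gaussian question of [1] at the level of exponents. Fix $0<\rho<1$ and set
$$
\beta_1=\frac{1-\rho}{\rho(3+\rho)},\qquad \beta_c=\frac{1-\rho}{\rho},
$$
$$
\gamma(\beta)=\begin{cases}\dfrac{1-\rho-2\rho\beta}{1+\rho},&0\le\beta\le\beta_1,\\[8pt]
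\dfrac{\big(\sqrt{(1-\rho)(1+\beta)}-\sqrt\beta\big)^2}{\rho},&\beta_1\le\beta<\beta_c.\end{cases}
$$

**Theorem 4 (bounded correlations).** *Take equal weights and $m=m(t)\ge2$ with $\log m/\log t\to\beta<\infty$. Take suprema over all $R$ with $|R_{ij}|\le\rho$ for $i\ne j$.*

*(a) If $\beta<\beta_c$ and $1/p-\psi(p)$ is bounded, then*
$$
\sup_R\big|t\,\mathbb P_R(T>t)-1\big|=t^{-\gamma(\beta)+o(1)}.
$$
*For the matrix with all correlations equal to $\rho$, the error is positive and of this order. The upper bound $t\,\mathbb P_R(T>t)\le1+t^{-\gamma(\beta)+o(1)}$ holds uniformly in $R$ for every score in (1).*

*(b) If $\beta>\beta_c$, then $\sup_R t\,\mathbb P_R(T>t)\to1+\beta$ for every score in (1).*

The worst-case size ratio thus jumps from $1$ to $1/\rho$ at $\beta_c$. The pair calculation in [1] gives the correct error exponent up to $\beta_1$, but not beyond. For $\rho=1/2$, validity was proved up to $\beta=1/6$ in [4], and the pair calculation suggests $1/2$. The true threshold is $1$.

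Finally, the dependence on dimension disappears for every heavier power score.

**Theorem 5.** *Fix $r>1$ and let $M=\big(\sum_i(w_i/p_i)^r\big)^{1/r}$. Then $\sup_{m,w,R}\,t\,\mathbb P_R(M>t)\to1$ as $t\to\infty$.*

Under arbitrary dependence the corresponding constant is $r/(r-1)$ [7].

**Method.** The main observation is that $1/\bar\Phi$ satisfies $\mathcal LF\le2F$, where $\mathcal L$ is the Ornstein–Uhlenbeck operator. This inequality is linear and rotation invariant, so it passes to weighted sums whatever the correlations. Gaussian isoperimetry then improves Markov's inequality by the factor $\log(1/\alpha)$.

## 3. Gaussian tools

Write $Z_i=\langle v_i,G\rangle$, with unit vectors $v_i$ and a standard Gaussian vector $G$ in $\mathbb R^d$. Let $\xi$ be a standard normal variable, and put
$$
Y=1/\bar\Phi,\qquad \lambda=\varphi/\bar\Phi=(\log Y)'.
$$
We have $\lambda'(y)=\lambda(y)(\lambda(y)-y)$. Moreover $\lambda(y)=\mathbb E[\xi\mid\xi>y]$ and $1-\lambda'(y)=\operatorname{Var}(\xi\mid \xi>y)$. Hence
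$$
0<\lambda'<1,\qquad y<\lambda(y)\le1+|y|.
$$
As $y\to\infty$, $\lambda(y)\sim y$ and $\log Y(y)\sim y^2/2$.

Let $X=aW+\sigma\xi$, where $W$ is an independent standard normal variable, $0<a<1$ and $\sigma=\sqrt{1-a^2}$. Given $W=x$, the density of $X$ at $y$ is $\frac{\varphi(y)}{\sigma\varphi(x)}\varphi\big(\frac{ay-x}\sigma\big)$. A change of variables gives, for Borel $\chi\ge0$,
$$
\mathbb E[Y(X)\chi(X)\mid W=x]=\frac1{a\varphi(x)}\,\mathbb E\Big[(\lambda\chi)\Big(\frac{x+\sigma\xi}{a}\Big)\Big]. \tag{3}
$$

We use four classical results.

**Isoperimetry** [12], combined with the coarea formula. Let $I=\varphi\circ\Phi^{-1}$. For $F\in C^1(\mathbb R^d)$, evaluated at $G$, and Borel $b\ge0$,
$$
\mathbb E\big[b(F)|\nabla F|\big]\ge\int b(s)\,I\big(\mathbb P(F\le s)\big)\,ds. \tag{4}
$$

**Slepian–Kahane comparison** [14]. Let $X$ be a Gaussian vector with standard normal coordinates, and let $f$ be bounded, continuous and nondecreasing. Then $\mathbb E(\sum_jf(X_j)-1)_+$ does not decrease when the correlation matrix is increased entrywise. This is the comparison for functions with nonnegative mixed second derivatives, applied after smoothing $f$ and the positive part.

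**Hypercontractivity** [15]. If $(W,X)$ is a standard normal pair with correlation $\sqrt\rho$ and $q>1$, then $\|\mathbb E[f(X)\mid W]\|_q\le\|f(X)\|_{1+\rho(q-1)}$.

**Ehrhard's inequality** [13]. If $F$ is convex, then $u\mapsto\Phi^{-1}(\mathbb P(F(G)\le u))$ is concave.

## 4. The upper bound

Let $\mathcal L=\Delta-x\cdot\nabla$. For $\kappa>0$, define
$$
h(z)=\int_0^\infty u^{\kappa-1}e^{uz-u^2/2}\,du,\qquad \theta=h'/h,
$$
$$
\Psi_\kappa(\bar\Phi(z))=\bar\Phi(z)+\frac{\varphi(z)\theta(z)}\kappa .
$$
The number $\theta(z)$ is the mean of the density proportional to $u^{\kappa-1}e^{-(u-z)^2/2}$ on $(0,\infty)$. So $\theta$ is positive and increasing, and $\theta(z)\sim z$ as $z\to\infty$.

Integration by parts gives $h''-zh'=\kappa h$, that is,
$$
(\varphi\theta)'=(\kappa-\theta^2)\varphi. \tag{5}
$$
It follows that $\Psi_\kappa'(\bar\Phi(z))=\theta(z)^2/\kappa>0$. Also $\Psi_\kappa(0)=0$, $\Psi_\kappa(1)=1$, and
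$$
\Psi_\kappa(\alpha)\sim\frac2\kappa\,\alpha\log(1/\alpha)\qquad(\alpha\to0).
$$
For $\kappa=2$ we have $h=1+z\Phi/\varphi$ and $h'=\Phi/\varphi+zh$, so $\Psi_2=\Psi$.

The following lemma combines two classical ideas: the weak-type capacity estimate for excessive functions, and Ehrhard's symmetrization of Gaussian Dirichlet integrals [13]. We give a direct proof. Improvements of Markov's inequality under convexity hypotheses appear in [16, 17].

**Lemma 6.** *Let $F:\mathbb R^d\to(0,\infty)$ be $C^2$ with $\mathcal LF\le\kappa F$. Assume that $F(G)$ has no atoms and that $\nabla F$ is bounded on each set $\{F<t\}$. Then, for $t>0$,*
$$
\mathbb E\min(F,t)\ge t\,\Psi_\kappa\big(\mathbb P(F>t)\big).
$$

*Proof.* Let $a(s)=\mathbb P(F\le s)$. The cases $a(t)\in\{0,1\}$ are trivial, so assume $0<a(t)<1$. We bound
$$
\mathcal E=\mathbb E\big[|\nabla F|^2+\kappa F^2;\,F<t\big]
$$
from both sides.

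Let $0\le\chi\le1$ be smooth and compactly supported. Gaussian integration by parts gives
$$
\mathbb E[\chi|\nabla F|^2;F<t]=\mathbb E[\chi\,(t-F)_+\mathcal LF]+\mathbb E[(t-F)_+\nabla\chi\cdot\nabla F].
$$
Use $\mathcal LF\le\kappa F$, and let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$. This yields
$$
\mathcal E\le\kappa t\,\mathbb E[F;F<t]. \tag{6}
$$

For the other direction, put $\vartheta=\theta\circ\Phi^{-1}$ and $B=I\vartheta$, both extended continuously to $0$. By (5), $B$ is $C^1$ on $[0,a(t)]$, with $B(0)=0$ and $B'=\kappa-\vartheta^2$.

Let $b(s)=s\,\vartheta(a(s))$ for $0<s<t$, and $b=0$ elsewhere. Apply the inequality $|\nabla F|^2\ge2b(F)|\nabla F|-b(F)^2$ and then (4):
$$
\mathcal E\ge\int_0^t2s\,B(a(s))\,ds+\int_0^ts^2B'(a(s))\,da(s)=t^2B(a(t)).
$$
The equality is the Stieltjes product and chain rule, valid because $a$ is continuous.

Together with (6), this gives $\mathbb E[F;F<t]\ge tB(a(t))/\kappa$. Adding $t\,\mathbb P(F>t)$ proves the lemma. ∎

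**Proof of Theorem 3.** Since $Y'=\lambda Y$,
$$
Y''-yY'=(\lambda'+\lambda^2-y\lambda)Y=2\lambda'Y\le2Y.
$$
In the one-sided case, $S(x)=\sum_iw_iY(\langle v_i,x\rangle)$. The $v_i$ are unit vectors, so $\mathcal LS\le2S$.

The function $S$ is real analytic and nonconstant, so $S(G)$ has no atoms. On $\{S<t\}$ each $\langle v_i,x\rangle$ is bounded above, so $\nabla S$ is bounded there. Lemma 6 now gives
$$
t\,\Psi(\mathbb P(S>t))\le\sum_i\mathbb E\min(w_i/p_i,t)=\sum_iw_i\Big(1+\log\frac t{w_i}\Big)=1+H+\log t .
$$

In the two-sided case, $1/p_i\le\frac12Y(Z_i)+\frac12Y(-Z_i)$. Apply the one-sided result to the vector $(Z,-Z)$ with weights $(w/2,w/2)$, whose entropy is $H+\log2$. ∎

**Proof of the upper bound in Theorem 1.** From now on, write
$$
\ell=\log(1/\alpha),\qquad c=1+H/\ell.
$$
Fix $\varepsilon>0$ and let $t=(1+\varepsilon)c/\alpha$. Uniformly in $c\ge1$,
$$
1+H+\log(kt)=c\ell+\log c+O(1)=(1+o(1))c\ell.
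$$
The right side of (2) is therefore $(1+o(1))\alpha\ell/(1+\varepsilon)$. For small $\alpha$ this is less than $\Psi(\alpha)$, so $t^*\le t$. ∎

## 5. The matching lower bound

By (3), a coordinate with loading $a$ on a common factor $W$ has conditional mean score about $a^{-2}Y(W)$ when $W$ is large. We choose small loadings, but keep them large enough for the weighted sum to concentrate around its conditional mean.

**Proposition 7.** *Fix $\varepsilon\in(0,1)$. Let $Z_i=a_iW+\sqrt{1-a_i^2}\,\xi_i$, where $W,\xi_1,\dots,\xi_m$ are independent standard normal variables, $a_i>0$, and*
$$
a_i^{-2}=\max\Big\{1,\ (1-\varepsilon)\Big(1+\frac{\log(1/w_i)}\ell\Big)\Big\}.
$$
*There is $\alpha_0=\alpha_0(\varepsilon,C)>0$ such that, for all $\alpha<\alpha_0$ and all $m,w$,*
$$
\mathbb P\big(T>(1-\varepsilon)^2c/\alpha\big)>\alpha.
$$

*Proof.* Put $K=\sum_iw_ia_i^{-2}$, so that $K\ge\max\{1,(1-\varepsilon)c\}$. Define $z$ by $k\bar\Phi(z)=(1+\varepsilon)\alpha$. Then $z^2\sim2\ell$.

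Condition on $W=x\in[z,z+1]$, and write $\mathbb P_x,\mathbb E_x$ for the conditional law and mean. All $o(1)$ terms below are uniform in $x,m,w,i$.

*Step 1: the reciprocal sum.* The variables
$$
U_i=w_iY(Z_i)\mathbf 1\{|a_iZ_i-x|\le\sqrt z\}
$$
are conditionally independent. If $a_i=1$, then $U_i=w_iY(x)\ge w_iY(z)$ is deterministic. If $a_i<1$, then (3) and $\lambda(y)>y$ give
$$
\mathbb E_xU_i\ge\frac{w_i(z-\sqrt z)}{a_i^2\varphi(z)}\,\mathbb P(|\xi|\le\sqrt z)=(1-o(1))\,w_ia_i^{-2}Y(z).
$$
Hence $\mu:=\sum_i\mathbb E_xU_i\ge(1-o(1))KY(z)$.

If $a_i<1$ and $U_i\ne0$, then $Z_i\le(z+1+\sqrt z)/a_i$. For small $\alpha$ this implies
$$
\log Y(Z_i)\le(1+o(1))\,\ell a_i^{-2}\le(1-\varepsilon/2)\ell+\log(1/w_i).
$$
So every random $U_i$ is at most $\alpha^{-1+\varepsilon/2}$. The conditional variance of $\sum_iU_i$ is therefore at most $\alpha^{-1+\varepsilon/2}\mu=o(\mu^2)$.

Since $1/p_i\ge Y(Z_i)/k$, Chebyshev's inequality shows that, with conditional probability $1-o(1)$,
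$$
S\ge(1-o(1))\frac{K}{(1+\varepsilon)\alpha}. \tag{7}
$$

*Step 2: the negative part of the score.* We claim that, for $x\ge4$,
$$
\mathbb P_x(1-p_i\le u)\le5u. \tag{8}
$$
We may assume $u\le1/5$. We may also assume $a_i<1$, since otherwise the probability is zero.

For one-sided tests the probability is at most $u$, because $Z_i$ has nonnegative conditional mean and conditional variance at most one.

For two-sided tests the event forces $|Z_i|\le u/(2\varphi(1))<1$. The conditional density of $Z_i$ on $[-1,1]$ is at most one. Indeed, if $a_i\le1/2$ its variance is at least $3/4$. If $a_i>1/2$ its mean is at least $2$, so the density on $[-1,1]$ is at most $\sup_v v\varphi(v)<1$. As $1/\varphi(1)<5$, this proves (8).

Cap each term $w_i/(1-p_i)$ at $s\ge1$, and use (8) and Markov's inequality:
$$
\mathbb P_x\Big(\sum_i\frac{w_i}{1-p_i}>s\Big)\le\frac{5(1+H+\log s)}s .
$$
For $s=c/\sqrt\alpha$ the right side is $O(\ell\sqrt\alpha)$, and $s=o(c/\alpha)$. By (1) and (7), we get $T>(1-\varepsilon)^2c/\alpha$ with conditional probability $1-o(1)$.

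*Step 3: integration over the factor.* In the two-sided case, the conditional law of $T$ is the same at $W=x$ and $W=-x$. In both cases the required probability is thus at least
$$
(1-o(1))\,k\,\mathbb P(z\le W\le z+1)=(1+\varepsilon-o(1))\alpha.\qquad∎
$$

Proposition 7 gives $t^*\ge(1-\varepsilon)^2c/\alpha$, which completes the proof of Theorem 1.

**Proof of Corollary 2.** Suppose $\log(1+H)=o(\ell)$. Fix $\delta\in(0,1)$ and put $\alpha_\pm=(1\pm\delta)c\alpha$. Then $\log(1/\alpha_\pm)\sim\ell$, so Theorem 1 gives
$$
t^*(w,\alpha_\pm)\sim\frac1{(1\pm\delta)\alpha}.
$$
Eventually $t^*(w,\alpha_+)<t<t^*(w,\alpha_-)$, so the worst-case size lies between $\alpha_-$ and $\alpha_+$. This proves the formula, and the sufficiency of $H=o(\ell)$.

Conversely, suppose $c\ge1+2\delta$ along a subsequence. Along it, eventually $t^*(w,(1+\delta)\alpha)>t$, so the worst-case size exceeds $(1+\delta)\alpha$. ∎

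## 6. Proof of Theorem 4

### Part (b)

The upper bound follows from Corollary 2. For the lower bound, apply Proposition 7 with $\alpha=(1-\varepsilon)^3(1+\beta)/t$. Then $c\to1+\beta$, so eventually $\mathbb P(T>t)>\alpha$.

For small $\varepsilon$, the common correlation in that model tends to $1/((1-\varepsilon)(1+\beta))<\rho$, because $\rho(1+\beta)>1$. The model is therefore in the allowed class. Let $\varepsilon\to0$.

### Part (a)

Put $n=km$. Let $X=Z$ if $k=1$, and $X=(Z,-Z)$ if $k=2$. All off-diagonal correlations of $X$ are at most $\rho$.

The sum $\tilde S=n^{-1}\sum_jY(X_j)$ satisfies $\tilde S-1\le S\le\tilde S$. A bounded shift of the threshold changes $1/t$ by $O(t^{-2})$, and $\gamma(\beta)<1$ by (13) below. It therefore suffices to prove the claims for $\tilde S$. The upper bound for general scores then follows from $T\le\tilde S$.

Define
$$
f(y)=\min\Big\{\frac{Y(y)}{nt},1\Big\},\qquad f_j=f(X_j),\qquad V=\sum_jf_j,
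$$
$$
N=\#\{j:f_j=1\},\qquad A=V-N,\qquad D(t)=\mathbb E(V-1)_+ .
$$
Since $n\ge2$ and $f>0$, we have $\{N\ge1\}\subset\{V>1\}=\{\tilde S>t\}$. Also $\mathbb EN=1/t$. Expanding $D(t)$ gives the exact identity
$$
e(t):=\mathbb P(\tilde S>t)-\frac1t=\mathbb E[A;V>1]-D(t). \tag{9}
$$

**Step 1: reduction to $D$.** We show that, for all large $t$, uniformly in $n$ and $R$,
$$
-D(t)\le e(t)\le41\,D(t/2). \tag{10}
$$
The left inequality follows from (9).

Define $b_-<b<b_+$ by $Y(b)=nt$ and $Y(b_\pm)=2^{\pm1}nt$. The function $\log f$ is $\lambda(b)$-Lipschitz. We have $\lambda(b_-)(b_+-b_-)\le\log4$ and $\lambda(b)/\lambda(b_-)\to1$. Hence $\lambda(b)(b_+-b_-)\le\log5$ for large $t$.

Fix $j$, and condition on the residuals $X_l-\operatorname{Cov}(X_l,X_j)X_j$, which are independent of $X_j$. Then $B_j=\min\{1,V-f_j\}$ is a function of $X_j$ whose logarithm is $\lambda(b)$-Lipschitz. Let $\bar B$ be its maximum on $[b_-,b_+]$. Its minimum there is at least $\bar B/5$.

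The event $E_j=\{\frac12<f_j<1,\ V>1\}$ forces $\max\{\frac12,1-\bar B\}<f_j<1$. Its conditional probability is therefore at most $2\bar B/(nt)$. On the other hand, $\mathbb P(b\le X_j\le b_+)=1/(2nt)$, so the conditional mean of $B_j\mathbf 1\{f_j=1\}$ is at least $\bar B/(10nt)$. Thus
$$
\sum_j\mathbb P(E_j)\le20\,\mathbb E\big[N\min\{1,(V-1)_+\}\big]\le40\,D(t),
$$
where the last step uses $N\le V$.

Suppose $V>1$, $N=0$, and no $E_j$ occurs. Then all $f_j\le1/2$, so replacing $t$ by $t/2$ doubles $V$. This event has probability at most $D(t/2)$. Since $\mathbb P(N\ge1)\le1/t$ and $D(t)\le D(t/2)$, we obtain (10).

**Step 2: an upper bound for $D$.** For $u_j\in[0,1]$,
$$
\Big(\sum_ju_j-1\Big)_+\le\sum_{j<l}u_ju_l. \tag{11}
$$
Indeed, the left side minus the right side is convex in each variable and is nonpositive at the vertices of the cube.

By the Slepian–Kahane comparison, we may replace $X$ by the vector with coordinates $\sqrt\rho\,W+\sqrt{1-\rho}\,\xi_j$, $j\le n$. Put $\mu=\mathbb E[V\mid W]$. Conditional independence and (11) give
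$$
\mathbb E[(V-1)_+\mid W]\le\min(\mu,\mu^2)\le\mu^q,\qquad1<q\le2.
$$
Let $\tau=1+\rho(q-1)$. Since $\mathbb P(f_j>u)\le1/(ntu)$, we have $\mathbb Ef_j^\tau\le\tau/((\tau-1)nt)$. Hypercontractivity yields
$$
D(t)\le n^q\Big(\frac{\tau}{(\tau-1)nt}\Big)^{q/\tau}=t^{-J(q)+o(1)},\qquad J(q)=\frac{q(1+\beta)}\tau-q\beta. \tag{12}
$$

The derivative $J'(q)=(1+\beta)(1-\rho)/\tau^2-\beta$ is decreasing. It is positive at $q=1$ because $\beta<\beta_c$. It is nonnegative at $q=2$ exactly when $\beta\le\beta_1$.

From now on, let $q\in(1,2]$ maximize $J$. Then either $q=2$ and $J'(q)\ge0$, or $J'(q)=0$. Substitution gives $J(q)=1+\gamma(\beta)$. Since $q-1<\tau$,
$$
0<\gamma(\beta)=\frac{(q-1)(1-\rho-q\rho\beta)}\tau<1-\rho(1+\beta). \tag{13}
$$
By (10) and (12), $|e(t)|\le t^{-1-\gamma(\beta)+o(1)}$ uniformly in $R$.

**Step 3: a lower bound for $D$.** For the rest of the proof, take $Z_i=\sqrt\rho\,W+\sqrt{1-\rho}\,\xi_i$, $i\le m$. Note that $b^2\sim2(1+\beta)\log t$. Put $x_*=q\sqrt\rho\,b/\tau$.

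Given $W=x\ge x_*$, the events $\{Z_i\ge b\}$ are independent. Each has probability at least $u_*=\bar\Phi(\sqrt{1-\rho}\,b/\tau)$, and $mu_*=t^{-J'(q)+o(1)}$. Split the indices into two nearly equal groups. The conditional probability that an event occurs in each group is at least a constant times $\min(1,mu_*)^2$. Therefore
$$
D(t)\ge\mathbb P(N\ge2)\ge t^{-\rho(1+\beta)q^2/\tau^2-2J'(q)+o(1)}=t^{-J(q)+o(1)}. \tag{14}
$$
The last equality uses $2J'(q)=qJ'(q)$ and $\rho q+1-\rho=\tau$.

**Step 4: the two terms in (9) do not cancel.** Let $g(x)=\mathbb E[(V-1)_+\mid W=x]$, a bounded Lipschitz function. Since $|\partial V/\partial W|\le\sqrt\rho\,\lambda(b)A$ almost everywhere,
$$
\mathbb E|g'(W)|\le\sqrt\rho\,\lambda(b)\,\mathbb E[A;V>1]. \tag{15}
$$

By (13), we can choose $\eta>0$ with $(1+\eta)^2\rho(1+\beta)<1-\gamma(\beta)$. Put $x_1=(1+\eta)\sqrt\rho\,\lambda(b)$. Integrating $g'\varphi$ by parts on each half of $\{|x|>x_1\}$ gives
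$$
\mathbb E|g'(W)|\ge x_1D(t)-x_1\int_{-x_1}^{x_1}g\varphi\,dx-\big(g(x_1)+g(-x_1)\big)\varphi(x_1). \tag{16}
$$

Given $W$, distinct $f_j$ are independent, except for the pairs $f(Z_i),f(-Z_i)$ in the two-sided case. Those pairs have nonpositive conditional covariance, because $f$ is monotone. By (11), (3) and $\lambda(y)\le1+|y|$,
$$
g(x)\le\mathbb E[V\mid W=x]^2\le\frac{C_\rho(1+x^2)}{t^2\varphi(x)^2}.
$$
The subtracted terms in (16) are thus at most $t^{-2+(1+\eta)^2\rho(1+\beta)+o(1)}$. By (14) and the choice of $\eta$, this is $o(D(t))$.

Now (15) and (16) give $\mathbb E[A;V>1]\ge(1+\eta-o(1))D(t)$. By (9) and (14),
$$
e(t)\ge(\eta-o(1))D(t)\ge t^{-1-\gamma(\beta)+o(1)}.\qquad∎
$$

## 7. Proof of Theorem 5

We use a supporting line from Ehrhard's inequality, an idea also used in [17]. For $s>0$,
$$
\int_{-\infty}^0re^{ru}\,\mathbb P(M>se^u)\,du=\mathbb E\min\Big(\frac Ms,1\Big)^r\le\sum_i\mathbb E\min\Big(\frac{w_i}{sp_i},1\Big)^r\le\frac{r}{(r-1)s}. \tag{17}
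$$
In particular, $s\,\mathbb P(M>s)\le r/(r-1)$.

Take any sequence of models and thresholds $t\to\infty$ along which $t\,\mathbb P(M>t)\to L>0$. We show that $L\le1$. Write $\mathbb P(M>t)=\bar\Phi(z)$, so that $z\to\infty$.

Each $-\log p_i$ is a convex function of $G$, because $\lambda$ is positive and increasing. Hence $\log M$ is convex. By Ehrhard's inequality, $u\mapsto\Phi^{-1}(\mathbb P(M\le te^u))$ is concave. For large $t$ it is finite near $0$, so it has a supporting line $z+\sigma u$ with $\sigma\ge0$. Thus
$$
\mathbb P(M>te^u)\ge\bar\Phi(z+\sigma u),\qquad u\in\mathbb R.
$$

The sequence $\sigma z$ is bounded, since otherwise $t\,\mathbb P(M>t/e)$ would be unbounded. Pass to a subsequence with $\sigma z\to\nu$. Then $\liminf t\,\mathbb P(M>te^u)\ge Le^{-\nu u}$ for every $u$.

Apply Fatou's lemma to (17) with $s=te^v$:
$$
Le^{-\nu v}\int_{-\infty}^0re^{(r-\nu)u}\,du\le\frac r{r-1}e^{-v}\qquad\text{for all }v\in\mathbb R.
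$$
Letting $v\to\pm\infty$ forces $\nu=1$, and then $L\le1$. The case $m=1$ gives the matching lower bound. ∎

## 8. An extension, and what remains open

The finite-sample bound extends to dependent chi-square tests, at an asymptotic cost of at most a factor of two.

**Proposition 8.** *Let $P_i$ be arbitrary orthogonal projections of ranks $d_i\ge2$, and let $p_i$ be the $\chi^2_{d_i}$ $p$-value of $|P_iG|^2$. Then, for $t\ge1$,*
$$
\Psi_4(\mathbb P(S>t))\le\frac{1+H+\log t}{t}.
$$

*Proof.* Put $u=|P_ix|^2/2$ and $a=d_i/2$. Let $\eta$ be the hazard rate of $U\sim\mathrm{Gamma}(a,1)$, so that $\eta'=\eta(\eta+(a-1)/u-1)$. On functions of $u$, we have $\mathcal L=2u\,\partial_u^2+2(a-u)\partial_u$. Therefore
$$
\mathcal L(1/p_i)=\big(4(u\eta)'-2\eta\big)/p_i.
$$
Now $u\eta(u)=u-a+\mathbb E[U-u\mid U>u]$. The last term is nonincreasing, because the gamma density is log-concave for $a\ge1$. Thus $(u\eta)'\le1$, and $\mathcal LS\le4S$.

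Since $1-p_i$ is $|P_ix|^{d_i}$ times a smooth function, $S$ is $C^2$. Its gradient is bounded on sublevel sets. It is strictly increasing along almost every ray, so it has no atoms. Apply Lemma 6 as in the proof of Theorem 3. ∎

Several questions are not settled here. Theorem 3 is sharp as $\alpha\to0$, but I do not determine the exact value of $t^*$ at a fixed level. Theorem 4 gives the exponent and the worst-case sign of the second-order error, but not its coefficient, and it omits $\beta=\beta_c$. Finally, the upper bounds use joint normality, and I make no claim under pairwise normality alone.
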